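\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\ca}{\mathfrak a}
\newcommand{\e}{\mathbf e}
\newcommand{\ee}{\varepsilon}
\newcommand{\T}{\mathcal T}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{adef}{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\title{Hyperbolic Fourier coefficients of Poincar\'e series\\ in every positive weight}
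\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
O'Sullivan and Taylor wrote the parabolic and hyperbolic Fourier coefficients of Petersson's hyperbolic Poincar\'e series as sums of generalized Kloosterman sums times hypergeometric functions, for cofinite groups and even weights $k\ge4$. We prove these formulas for every real weight $k>1$, every unitary multiplier system and every Fuchsian group. The sums converge in their natural order when $k>4/3$, and they are Riesz summable of order $1/2$ for all $k>1$. The bound $k>1$ is sharp: for $0<k\le1$ the coefficients appear instead in the rate of growth of the same sums. We also construct infinitely generated groups for which the sums diverge in their natural order at weights just above $1$, so that the summation method cannot be dropped.
\end{abstract}

\section{Introduction}

Let $\G$ be a discrete subgroup of $\SL_2(\R)$ containing $-I$, acting on the upper half plane $\HH$. It may have infinite covolume and it need not be finitely generated. Powers are taken with $-\pi<\arg\le\pi$, and $\e(z):=e^{2\pi iz}$. For real $k$ and $M=\sm abcd$ put $(f|M)(z):=(cz+d)^{-k}f(Mz)$. A \emph{multiplier system} of weight $k$ is a function $v$ on $\G$, of modulus $1$, such that $f\mapsto v(\g)^{-1}f|\g$ is a right action in which $-I$ acts trivially. Let $L^2$ be the Hilbert space of invariant functions with
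\[
\langle f,g\rangle:=\int_{\G\backslash\HH}f(z)\overline{g(z)}\,y^{k-2}\,dx\,dy,
\]
and let $A_k=A_k(\G,v)$ be the closed subspace of holomorphic functions. For cofinite $\G$ and $k\ge1$ this is the space of cusp forms.

An element of $A_k$ has a Fourier expansion at each cusp and, following Petersson \cite{Pe}, along each closed geodesic. O'Sullivan and Taylor \cite{OT} found both expansions of the Poincar\'e series attached to a closed geodesic, for $\G$ cofinite, $v=1$ and $k\ge4$ even. They integrate an absolutely convergent series term by term, which is not possible for $k\le2$.

Here we determine what becomes of their formulas in all positive weights. As an example, let $\G/\{\pm I\}$ be torsion free and let the imaginary axis project to a closed geodesic of length $\ell$. We will see that
\begin{equation}\label{two}
\pi\sum_f\Bigl|\oint f(z)\,dz\Bigr|^2=\ell+\lim_{X\to\infty}\sum_{|ad+bc|\le X}\log\Bigl|\frac{ad}{bc}\Bigr|.
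\end{equation}
On the left, $f$ runs over an orthonormal basis of $A_2$ and is integrated around the geodesic. On the right, $\sm abcd$ runs over the nontrivial double cosets in $\G$ of the stabilizer of the axis.

For parabolic expansions of parabolic series, weights below $2$ were studied by Knopp \cite{Kn} and Pribitkin \cite{Pr} by means of Selberg's Kloosterman zeta function \cite{Se}. The threshold $4/3$ is familiar from that setting, where it comes from the resolvent estimate of Goldfeld and Sarnak \cite{GS}. Sections \ref{cont}--\ref{summing} follow the strategy of \cite{Se,GS}. Kudla and Millson \cite{KM} used analytic continuation to construct the weight $2$ series of index $0$ attached to a closed geodesic. In weight $0$ and for cofinite groups, Good \cite{Go} estimated sums of his generalized Kloosterman sums with error exponent $2/3$. Lekkas and Petridis \cite{LP} and Voskou \cite{Vo} gave new proofs and mean square bounds for the corresponding counting problem.

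\subsection{Hyperbolic definitions}

Let $\eta$ be the ordered pair of fixed points of a hyperbolic element of $\G$, with stabilizer $\G_\eta$. Choose $\sigma_\eta\in\SL_2(\R)$ taking $(0,\infty)$ to $\eta$. Then $\sigma_\eta^{-1}\G_\eta\sigma_\eta$ acts by the powers of $z\mapsto e^{\ell}z$ for some $\ell>0$. Put $\phi_\mu(z):=z^{-k/2+i\mu}$. A holomorphic form $f$ has the expansions
\[
f|\sigma_\eta=\sum_\mu c_\eta(\mu;f)\,\phi_\mu,\qquad (f|\sigma_\ca)(z)=\sum_\nu c_\ca(\nu;f)\,\e(\nu z)
\]
at $\eta$ and at a cusp $\ca$ with scaling matrix $\sigma_\ca$. The \emph{frequencies} $\mu$ and $\nu$ run over cosets of $(2\pi/\ell)\Z$ and of $\Z$ in $\R$ that are determined by $v$.

\begin{adef}
For $k>0$, let $K_{\eta,\mu}\in A_k$ satisfy $\langle f,K_{\eta,\mu}\rangle=c_\eta(\mu;f)$ for all $f\in A_k$. For $k>1$ the \emph{hyperbolic Poincar\'e series} is
\begin{equation}\label{defP}
P_{\eta,\mu}:=\frac{\pi\,\G(k-1)\,\ell\,e^{-\pi\mu}}{2^{k-2}\,|\G(k/2+i\mu)|^2}\,K_{\eta,\mu}.
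\end{equation}
\end{adef}

Given a function $F$ on $\HH$, define $F_0$ by $F_0|\sigma_\eta=F$ and write $F\Vert\g:=v(\g)^{-1}F_0|\g$. For $k>2$, the form \eqref{defP} is Petersson's series $\sum_{\G_\eta\backslash\G}\phi_\mu\Vert\g$. For $1<k\le2$ it is the value given to that series by Hecke's method; see Proposition \ref{Uprop}.

\subsection{Main results}

Fix a frequency $\mu$ at $\eta$. Let $\chi$ be either a cusp $\ca$ with a frequency $\nu>0$, or a hyperbolic pair $\eta'$ of length $\ell'$ with any frequency $\nu$. Represent each double coset in $\G_\eta\backslash\G/\G_\chi$ by
\[
M=\sm abcd=\pm\sigma_\eta^{-1}\g\sigma_\chi,\qquad c\ge0,
\]
and define $\omega(M)$, of modulus $1$, by $(F\Vert\g)|\sigma_\chi=\omega(M)\,F|M$.

If $\chi=\ca$ then $ac\ne0$ always. We put $\delta:=0$, $N(C):=2|C|$ and
\begin{align}
S_{\eta\ca}(\mu,\nu;C)&:=\sum_{ac=C}\omega(M)\Bigl(\frac ac\Bigr)^{i\mu}\e\Bigl(\nu\frac ba\Bigr),\notag\\
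\T(C)&:=\frac{(2\pi)^k\nu^{k-1}}{e^{\pi ik/2}\G(k)}\,{}_1F_1\Bigl(\frac k2+i\mu;k;\frac{2\pi i\nu}C\Bigr)\frac{S_{\eta\ca}(\mu,\nu;C)}{C^{k/2}}.\label{Tpar}
\end{align}

If $\chi=\eta'$ then at most two double cosets have $abcd=0$. For these, $M$ is diagonal or antidiagonal and $\phi_\mu|M$ is a multiple of $\phi_{\pm\mu}$. Let $\delta$ be the coefficient of $\phi_\nu$ in the sum of their terms $\omega(M)\phi_\mu|M$. They are omitted from all sums over $M$ below. For $\beta=\pm1$ put $N(C):=(|C|^{1/2}+|C-1|^{1/2})^2$ and
\begin{align}
S_{\eta\eta'}(\mu,\nu;C,\beta)&:=\sum_{ad=C,\ \sgn d=\beta}\omega(M)\Bigl(\frac ac\Bigr)^{i\mu}\Bigl(\frac dc\Bigr)^{-i\nu}(\sgn a)^{-k/2}(\sgn d)^{-k/2},\notag\\
\T(C)&:=\frac{B_\nu}{\ell'}\sum_{\beta=\pm1}{}_2F_1\Bigl(\frac k2-i\mu,\frac k2+i\nu;k;\frac1C-i\beta0\Bigr)\frac{S_{\eta\eta'}(\mu,\nu;C,\beta)}{|C|^{k/2}}.\label{Thyp}
\end{align}
Here $B_\nu:=B(k/2-i\nu,k/2+i\nu)$ is a value of the beta function. The symbol $-i\beta0$ chooses a side of the branch cut for the finitely many $C\in(0,1)$.

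We call $N=N(C)$ the \emph{height} of $C$ and of $M$. It is the square of Good's parameter. In both cases the Riesz means of order $\kappa\ge0$ are
\[
\Sigma_\kappa(X):=\delta+\sum_{N(C)\le X}\Bigl(1-\frac{N(C)}X\Bigr)^\kappa\T(C).
\]
Thus $\Sigma_0(X)$ is the ordinary partial sum.

\begin{theorem}\label{main}
Let $\G$ be any Fuchsian group and $v$ any multiplier system of real weight $k>1$.
\begin{enumerate}
\item If $\kappa\ge0$ and $\kappa>2-3k/2$, then
\begin{equation}\label{formula}
c_\chi(\nu;P_{\eta,\mu})=\lim_{X\to\infty}\Sigma_\kappa(X).
\end{equation}
In particular we may take $\kappa=0$ when $k>4/3$, and $\kappa=1/2$ for every $k>1$.
\item For every $k>1$, \eqref{formula} holds with $\kappa=0$ when $X$ avoids a certain set $\mathcal E\subset[1,\infty)$ with $\int_{\mathcal E}dX/X<\infty$.
\end{enumerate}
\end{theorem}

For $\G$ cofinite, $v=1$ and $k\ge4$ even, this is Theorems 1.2 and 1.4 of \cite{OT}. The next result covers the remaining positive weights. It concerns
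\[
c_\chi(\nu;K_{\eta,\mu})=\sum_f\overline{c_\eta(\mu;f)}\,c_\chi(\nu;f),
\]
where $f$ runs over an orthonormal basis of $A_k$. By the symmetry of this expression, both theorems also give the hyperbolic coefficients of parabolic Poincar\'e series of positive index.

\begin{theorem}\label{small}
Let $\G$ and $v$ be arbitrary and let $0<k\le1$. Put
\[
R:=2^{k-1}\ell\,(1+e^{-2\pi\mu})\,\Lambda\,c_\chi(\nu;K_{\eta,\mu}),\qquad
\Lambda:=\begin{cases}(\pi\nu)^{k-1}/\G(k)&\text{if }\chi=\ca,\\ B_\nu\cosh(\pi\nu)/\pi&\text{if }\chi=\eta'.\end{cases}
\]
\begin{enumerate}
\item If $k=1$ then $\Lambda=1$, and $\Sigma_\kappa(X)=(R+o(1))\log X$ for $\kappa>1/2$.
\item If $k<1$, $\kappa\ge0$ and $\kappa>3k/2-1$, then
\[
\Sigma_\kappa(X)=\bigl(B(1-k,\kappa+1)R+o(1)\bigr)X^{1-k}.
\]
For every $k<1$ this holds with $\kappa=0$ outside a set $\mathcal E$ as in Theorem \ref{main}.
\end{enumerate}
\end{theorem}

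Section \ref{ex} gives examples with $R\ne0$ for each $k\in(0,1]$, so the range $k>1$ in Theorem \ref{main} is optimal. It is natural to ask whether \eqref{formula} holds for all $k>1$ with $\kappa=0$ and no exceptional set. We show in Section \ref{div} that it does not.

\begin{theorem}\label{counter}
There is an absolute constant $\delta_0>0$ with the following property. For every $k$ with $|k-1|<\delta_0$, there are a Fuchsian group, a multiplier system of weight $k$ and hyperbolic pairs $\eta,\eta'$ such that, with $\mu=\nu=0$,
\[
\limsup_{X\to\infty}X^{-1/40}\,|\Sigma_0(X)|=\infty.
\]
\end{theorem}

The groups in Theorem \ref{counter} are infinitely generated. We do not decide whether the ordinary partial sums always converge when $1+\delta_0\le k\le4/3$, or whether they converge for cofinite groups when $1<k\le4/3$. The second question is an analogue of the conjectured exponent $1/2+\ee$ in Good's counting problem; see \cite[Conjecture 1]{Vo}.

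\section{Double cosets and integrals}

In this section $k\ge0$. For $z=e^{\tau+i\theta}\in\HH$, let $r=r(z)$ be the signed distance from the imaginary axis. It depends only on $\theta$, with $\sinh r=\cot\theta$ and $\cosh r=1/\sin\theta$. The area element is $\cosh r\,dr\,d\tau$, and
\begin{equation}\label{size}
y^{k/2}|\phi_\mu(z)|=(\cosh r)^{-k/2}e^{-\mu\theta}.
\end{equation}
The number $|r(Mz)|$ is the distance from $z$ to the geodesic $\mathcal G_M$ with ends
\[
x_1:=-b/a,\qquad x_2:=-d/c.
\]
If $\chi=\ca$ then $\mathcal G_M$ has Euclidean radius $1/N$. If $\chi=\eta'$ and $C\notin[0,1]$, its distance $L$ from the imaginary axis satisfies $\cosh L=|ad+bc|$, so that $N=e^L$. If $\chi=\eta'$ and $0<C<1$, it crosses that axis.

\subsection{Counting}

For a continuous function $h$ on $\R$ put
\[
P[h]:=\sum_{\g\in\G_\eta\backslash\G}\bigl(\phi_\mu\cdot(h\circ r)\bigr)\Vert\g.
\]
Let $\Pi$ be the orthogonal projection of $L^2$ onto $A_k$.

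\begin{lemma}\label{count}
\begin{enumerate}
\item For $X\ge1$ there are $O(X)$ double cosets of height at most $X$.
\item Suppose $\sigma>1$ and $|h(r)|\le e^{(k/2-\sigma)|r|}$. Then $P[h]$ converges absolutely and locally uniformly, $\|P[h]\|\ll_\sigma1$, and for $k>0$
\begin{equation}\label{proj}
\Pi P[h]=\Bigl(\ell\int_\R(\cosh r)^{1-k}e^{-2\mu\theta}h(r)\,dr\Bigr)K_{\eta,\mu}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y\ge0$. A coset with $|r(\sigma_\eta^{-1}\g z)|\le Y$ has a representative $\g$ for which $\g^{-1}\sigma_\eta i$ is within $Y+\ell$ of $z$. The orbit of $\sigma_\eta i$ is uniformly separated and has finite stabilizers. So there are $O(e^Y)$ such cosets, uniformly in $z$. A double coset of height at most $X$ has a representative for which $\mathcal G_M$ passes within $\log X+O(1)$ of $i$. This gives (i).

The same count shows that $\sum_\g e^{-\sigma|r(\sigma_\eta^{-1}\g z)|}$ converges locally uniformly and is bounded on $\HH$. Its integral over $\G\backslash\HH$ is $\ell\int e^{-\sigma|r|}\cosh r\,dr<\infty$. Hence it is square integrable, and by \eqref{size} a multiple of it majorizes $y^{k/2}P[h]$. We may therefore unfold $\langle f,P[h]\rangle$ for $f\in A_k$. Integrating over $\tau$ gives \eqref{proj}.
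\end{proof}

For $k>1$ and $h=1$, the factor in \eqref{proj} is the classical integral
\begin{equation}\label{sinint}
\ell\int_0^\pi(\sin\theta)^{k-2}e^{-2\mu\theta}\,d\theta=\frac{\pi\,\G(k-1)\,\ell\,e^{-\pi\mu}}{2^{k-2}\,|\G(k/2+i\mu)|^2}.
\end{equation}

\subsection{The hyperbolic/hyperbolic and hyperbolic/parabolic integrals}

For $F\in L^2$ define, according as $\chi=\eta'$ or $\chi=\ca$,
\[
\widehat F(\theta):=\frac1{\ell'}\int_0^{\ell'}(F|\sigma_{\eta'})(z)\,z^{k/2-i\nu}\,d\tau,\qquad
\widehat F(y):=\int_0^1(F|\sigma_\ca)(z)\,\e(-\nu z)\,dx.
\]
We restrict $\theta$ to $\mathcal I:=[\pi/3,2\pi/3]$. At a cusp we restrict $y$ to $\mathcal I:=[y_0,2y_0]$, where $Ny_0\ge3$ for every height $N$; such a $y_0$ exists by Lemma \ref{count}. The map $F\mapsto\widehat F$ is bounded from $L^2$ to $L^2(\mathcal I)$. It sends $f\in A_k$ to the constant $c_\chi(\nu;f)$.

Each omitted double coset is a single coset of $\G_\eta$. In every other double coset, $\G_\chi/\{\pm I\}$ permutes the cosets simply transitively. These facts are proved in \cite[Sections 4.2 and 8.2]{OT} using only discreteness. For even $h$ as in Lemma \ref{count}, unfolding gives
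\begin{equation}\label{unfold}
\widehat{P[h]}=\delta\,h(r)+\sum_MJ_M[h],
\end{equation}
where $J_M[h]$ is, respectively,
\[
\frac{\omega(M)}{\ell'}\int_\R(\phi_\mu|M)(z)\,h(r(Mz))\,z^{k/2-i\nu}\,d\tau
\quad\text{or}\quad
\omega(M)\int_\R(\phi_\mu|M)(z)\,h(r(Mz))\,\e(-\nu z)\,dx.
\]
Let $\T_M$ be the contribution of $M$ to $\T(C)$.

\begin{prop}\label{integrals}
Let $k>0$, and let $k>1$ if $\chi$ is a cusp. Then $J_M[1]=\T_M$.
\end{prop}

\begin{proof}
These are the integrals of \cite{OT}; we keep track of the branches. Since $x_1-x_2=1/(ac)$ and $c>0$, comparing arguments shows that
\begin{equation}\label{slash}
(\phi_\mu|M)(z)=(ac)^{-k/2}(a/c)^{i\mu}(z-x_1)^{-k/2+i\mu}(z-x_2)^{-k/2-i\mu}.
\end{equation}
At a cusp, move the line of integration upwards and expand the last factor in powers of $1/(C(z-x_1))$. Hankel's formula
\[
\int_{\R+iy}z^{-p}\e(-\nu z)\,dz=\frac{(2\pi)^p\nu^{p-1}}{e^{\pi ip/2}\G(p)}
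\]
then gives \eqref{Tpar}.

For $\chi=\eta'$ and $p,q\in\HH$, rotate the path to the positive real axis and use Euler's integral (see \cite[Lemma 8.3]{OT}) to get
\[
\int_0^{i\infty}(z+p)^{-\frac k2+i\mu}(z+q)^{-\frac k2-i\mu}z^{\frac k2-i\nu}\frac{dz}z
=B_\nu\,q^{-\frac k2-i\nu}\,{}_2F_1\Bigl(\frac k2-i\mu,\frac k2+i\nu;k;1-\frac pq\Bigr).
\]
Let $p\to b/a$ and $q\to d/c$. Then $1-p/q\to1/C$. If $0<C<1$, this limit is approached from below for $d>0$ and from above for $d<0$. This gives \eqref{Thyp}.
\end{proof}

If $k>2$ then $P[1]\in A_k$, so $P[1]=P_{\eta,\mu}$ by \eqref{proj} and \eqref{sinint}. Now \eqref{unfold} proves Theorem \ref{main} in this range, with absolute convergence. From here on we assume $k\le2$.

\section{Continuation of the hyperbolic Poincar\'e series}\label{cont}

We use the operator
\[
\mathcal Hf:=-4y^{2-k}\partial_z\bigl(y^k\partial_{\bar z}f\bigr),
\]
which commutes with $f\mapsto f|M$. For every discrete group it is essentially self-adjoint on the smooth elements of $L^2$ with compact support modulo $\G$ \cite{Ro}. So the domain of its closure consists of all $f\in L^2$ with $\mathcal Hf\in L^2$. Since $\langle\mathcal Hf,f\rangle=4\int y^k|\partial_{\bar z}f|^2\,dx\,dy$, the operator is nonnegative and its kernel is $A_k$. Direct computation gives
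\begin{equation}\label{radial}
\begin{split}
\mathcal H(\phi_\mu h)&=-\phi_\mu\bigl(h_{rr}+((1-k)\tanh r+2\mu\sech r)h_r\bigr)\\
&=-\phi_\mu\sin^2\theta\,\bigl(h_{\theta\theta}+(k\cot\theta-2\mu)h_\theta\bigr).
\end{split}
\end{equation}

For a complex variable $w$ we always write
\[
s=\sigma+it:=w+k/2,\qquad\lambda:=w(w+k-1)=(s-\tfrac12)^2-\tfrac14(k-1)^2.
\]
Then $(\mathcal H+\lambda)y^w=0$. Put
\[
w_0:=\max(0,1-k),\qquad\Omega:=\{w:\sigma>1/2\}\setminus(-\infty,w_0].
\]
The domain $\Omega$ is connected and contains the half plane $\sigma>1$. On it $\lambda\notin(-\infty,0]$, so $(\mathcal H+\lambda)^{-1}$ is holomorphic there. The point $w_0$ corresponds to $s=(1+|k-1|)/2$.

Fix a smooth even function $\vartheta$ that vanishes near $0$ and equals $1$ for $|r|\ge1$. For $\sigma>1$ put
\[
h_w(r):=1-\vartheta(r)+\vartheta(r)e^{-w|r|},\qquad U(w):=P[h_w].
\]

\begin{prop}\label{Uprop}
Let $0\le k\le2$. There is an $L^2$-valued function $Q$, holomorphic for $\sigma>0$, such that
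\begin{equation}\label{resolvent}
U(w)=w\,(\mathcal H+\lambda)^{-1}Q(w).
\end{equation}
This continues $U$ to $\Omega$, and
\begin{equation}\label{Ubound}
\|U(w)\|\ll(2\sigma-1)^{-1}\qquad(1/2<\sigma\le2,\ |t|\ge1).
\end{equation}
Put $K^*:=2^{k-1}\ell(1+e^{-2\pi\mu})K_{\eta,\mu}$. As $w\to w_0$ with $|\arg(w-w_0)|\le3\pi/4$, we have
\begin{equation}\label{Ulimit}
U(w)\to P_{\eta,\mu}\quad(k>1),\qquad(w-w_0)U(w)\to K^*\quad(0<k<1).
\end{equation}
If $k=1$ then $\Pi Q(0)=K^*$.
\end{prop}

\begin{proof}
Since $h_0=1$, we may write $(\mathcal H+\lambda)(\phi_\mu h_w)=w\phi_\mu q_w$ with $q_w$ entire in $w$. By \eqref{radial},
\[
q_w(r)=e^{-w|r|}\bigl((1-k)(\tanh|r|-1)+2\mu\sgn(r)\sech r\bigr)\ll e^{-(\Re w+1)|r|}\qquad(|r|\ge1).
\]
By Lemma \ref{count}, $Q(w):=P[q_w]$ is holomorphic for $\sigma>0$. For $\sigma>1$ we have $(\mathcal H+\lambda)U=wQ$, and \eqref{resolvent} follows.

Now apply $\mathcal H+\lambda$ to $\phi_\mu\vartheta e^{-w|r|}$ alone. The terms in $w^2$ cancel for all $r$. Hence $(\mathcal H+\lambda)(U(w)-P[1-\vartheta])$ has norm $O(|t|)$ in the range of \eqref{Ubound}. That bound follows from $\|(\mathcal H+\lambda)^{-1}\|\le1/|\Im\lambda|=1/((2\sigma-1)|t|)$.

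By \eqref{proj}, $\Pi U(w)=G(w)K_{\eta,\mu}$ with $G(w)=\ell\int(\cosh r)^{1-k}e^{-2\mu\theta}h_w(r)\,dr$. As $r\to+\infty$ and $r\to-\infty$, the angle $\theta$ tends to $0$ and $\pi$ with error $O(e^{-|r|})$. So $G$ is meromorphic for $\Re w>-k$. Its only pole there is at $w=1-k$, with residue $2^{k-1}\ell(1+e^{-2\pi\mu})$. For $k>1$, $G(0)$ is \eqref{sinint}. For $k=1$, \eqref{resolvent} gives $\Pi Q(w)=wG(w)K_{\eta,\mu}$, which proves the last claim.

Finally let $k\ne1$. Then $\lambda\sim|k-1|(w-w_0)$, so $\lambda\to0$ inside the sector $|\arg\lambda|\le7\pi/8$. By the spectral theorem, $\lambda(\mathcal H+\lambda)^{-1}$ stays bounded and tends strongly to $\Pi$. Therefore $\|(1-\Pi)U(w)\|=o(|w+k-1|^{-1})$, and \eqref{Ulimit} follows.
\end{proof}

\section{The Kloosterman zeta function}

We transfer Proposition \ref{Uprop} to the Dirichlet series
\[
D(w):=\delta+\sum_M\T_MN^{-w}\qquad(\sigma>1).
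\]
In Subsection \ref{expU} we also allow the \emph{counting case} $k=\mu=\nu=0$, $v=1$, for either type of $\chi$.

\subsection{The Fourier expansion of $U(w)$}\label{expU}

For $\chi=\eta'$, $\beta=\pm1$ and $\sigma>0$ define
\begin{equation}\label{Vhyp}
V_\beta(\theta,w):=\int_\R(z+\beta)^{-k}z^{k/2-i\nu}\Bigl(\frac{2\Im z}{|z+\beta|^2}\Bigr)^wd\tau\qquad(z=e^{\tau+i\theta}).
\end{equation}
For $\chi=\ca$ we let $\beta$ take a single value, and for $\sigma>1/2$ we define
\begin{equation}\label{Vpar}
V_\beta(y,w):=y^{1-k-w}e^{2\pi\nu y}\int_\R(\xi+i)^{-k}(1+\xi^2)^{-w}\e(-\nu y\xi)\,d\xi.
\end{equation}

Call $M$ \emph{large} if $\chi=\ca$, or if $\chi=\eta'$ and $N\ge100$. For large $M$ put, respectively,
\[
\alpha_M:=\omega(M)(ac)^{-k/2}(a/c)^{i\mu}\times
\begin{cases}\e(-\nu(x_1+x_2)/2),\\ (x_1x_2)^{-k/4-i\nu/2}/\ell'.\end{cases}
\]
Then $|\alpha_M|\asymp N^{-k/2}$. Let $Z_\beta(w):=\sum\alpha_MN^{-w}$, summed over the large $M$, with the condition $\sgn d=\beta$ when $\chi=\eta'$.

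\begin{prop}\label{expansion}
For $\sigma>1$ we have
\begin{equation}\label{Uhat}
\widehat{U(w)}=\sum_\beta Z_\beta(w)V_\beta(\cdot,w)+E(w),
\end{equation}
where $E$ takes values in $L^2(\mathcal I)$, is holomorphic for $\sigma>0$ and is bounded for $1/4\le\sigma\le2$.
\end{prop}

\begin{proof}
We claim that for large $M$ the difference
\begin{equation}\label{diff}
J_M[h_w]-\alpha_MN^{-w}V_\beta(\cdot,w)
\end{equation}
is holomorphic for $\sigma>0$, and is $O(N^{-\sigma-1})$ for $1/4\le\sigma\le2$ uniformly in $t$. To get this uniformity we choose a variable of integration in which the oscillating factor does not depend on $M$. For large $M$ we have $|r(Mz)|\ge1$ on the path, so $h_w(r(Mz))=e^{-w|r(Mz)|}$.

Let $\chi=\eta'$. Rescale $z$ by $(x_1x_2)^{1/2}$. The ends of $\mathcal G_M$ then have product $1$ and equal $-\beta+O(1/N)$. The last two factors of \eqref{slash} become $(z+\beta)^{-k}(1+O(1/N))$, and the constants combine to $\alpha_M$. With $r':=-\beta r(z)$ and $N=e^L$, the distance $\varrho$ from $z$ to the rescaled geodesic satisfies
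\[
\sinh\varrho=\sinh(L-r')+2\sinh L\cosh r'\sinh^2(\tau/2).
\]
Define $\xi$, with the sign of $\tau$, by $e^\varrho=Ne^{-r'}(1+\xi^2)$. Then
\[
\sinh\frac\tau2=\frac{\xi}{(1+e^{2r'})^{1/2}}\left(\frac{1+e^{2r'}N^{-2}(1+\xi^2)^{-1}}{1-N^{-2}}\right)^{1/2}.
\]
Replacing $N$ by $\infty$ here changes $\tau$ and $\log(d\tau/d\xi)$ by $O(N^{-2})$, uniformly in $\xi$. Let $F_\beta(\xi,\theta)$ be the value of $(z+\beta)^{-k}z^{k/2-i\nu}\,d\tau/d\xi$ for $N=\infty$. It does not vanish, and $\partial_\xi^jF_\beta\ll_j(1+|\xi|)^{-k-1-j}$. We obtain
\[
J_M[h_w]=\alpha_MN^{-w}e^{wr'}\int_\R F_\beta(\xi,\theta)(1+\xi^2)^{-w}\bigl(1+O(1/N)\bigr)\,d\xi,
\]
where the $O$-term does not depend on $w$. For $N=\infty$ we have $e^{r'}/(1+\xi^2)=2\Im z/|z+\beta|^2$, so
\begin{equation}\label{Vxi}
V_\beta(\theta,w)=e^{wr'}\int_\R F_\beta(\xi,\theta)(1+\xi^2)^{-w}\,d\xi.
\end{equation}
The integrand is $O((1+|\xi|)^{-2\sigma-1})$, and the claim follows.

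Let $\chi=\ca$. Translate $z$ so that $\mathcal G_M$ is centred at $0$. Then $\sinh\varrho=(N|z|^2-N^{-1})/(2y)$. Putting $e^\varrho=Ny(1+\xi^2)$ gives
\[
x=y\xi\bigl(1+(Ny)^{-2}(1+\xi^2)^{-1}\bigr)^{1/2}.
\]
Hence $J_M[h_w]$ is $\alpha_MN^{-w}$ times \eqref{Vpar}, with an extra factor $1+O(N^{-1}(1+|\xi|)^{-1})$ in the integrand that does not depend on $w$. The claim follows again.

By Lemma \ref{count}, the differences \eqref{diff} can be summed for $\sigma>0$. Each of the finitely many $M$ that are not large has an integrand of size $O(e^{-\sigma|\tau|})$. The term $\delta h_w$ is entire and bounded in vertical strips. Now use \eqref{unfold}.
\end{proof}

\begin{lemma}\label{growth}
There is a $t_0$ such that each $Z_\beta$ continues holomorphically to $1/2<\sigma\le2$, $|t|\ge t_0$, and satisfies $Z_\beta(w)\ll|t|^{1/2}/(2\sigma-1)$ there.
\end{lemma}

\begin{proof}
Let $\chi=\eta'$. Apply stationary phase to \eqref{Vxi} at $\xi=0$ and integrate by parts elsewhere. As $|t|\to\infty$,
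\[
V_\beta(\theta,w)=(\pi/w)^{1/2}e^{-\beta wr}\bigl(F_\beta(0,\theta)+o(1)\bigr),
\]
uniformly for $\theta\in\mathcal I$ and $1/2\le\sigma\le2$. Integrate \eqref{Uhat} over $\mathcal I$ against the two functions $(w/\pi)^{1/2}e^{\beta'wr}/F_{\beta'}(0,\theta)$ with $\beta'=\pm1$. They have norm $O(|t|^{1/2})$. By the Riemann--Lebesgue lemma, the matrix of the resulting linear system for $Z_{\pm1}$ tends to $|\mathcal I|$ times the identity. Solve the system and use \eqref{Ubound}.

Let $\chi=\ca$. Integrate against $(w/\pi)^{1/2}y^{w+k-1}e^{-2\pi\nu y}g(y)$, where $g$ is smooth, supported in $\mathcal I$ and of integral $1$. The coefficient of $Z_\beta$ is
\[
(w/\pi)^{1/2}\int_\R(\xi+i)^{-k}(1+\xi^2)^{-w}\Bigl(\int g(y)\e(-\nu y\xi)\,dy\Bigr)d\xi.
\]
For $\nu>0$ the inner integral is a Schwartz function of $\xi$, and the coefficient tends to $i^{-k}$ by stationary phase. In the counting case it equals $w^{1/2}\G(w-1/2)/\G(w)$, which tends to $1$. We conclude as before.
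\end{proof}

\subsection{The functions $V_\beta$}

Now let $k>0$. Put $V^0_\beta:=\beta^{-k/2-i\nu}B_\nu$ for $\chi=\eta'$, and $V^0_\beta:=e^{-\pi ik/2}(2\pi)^k\nu^{k-1}/\G(k)$ for $\chi=\ca$. The integrals in the proof of Proposition \ref{integrals} show that $V_\beta(\cdot,0)=V_\beta^0$ under its hypotheses. So $V_1$ and $V_{-1}$ become proportional at $w=0$, and \eqref{Uhat} no longer separates $Z_1$ from $Z_{-1}$. The next lemma shows that it still determines the combination we need. Set $\Lambda:=1$ for $k>1$.

\begin{lemma}\label{test}
Near any point with $\sigma\ge1/2$ there is a holomorphic family $\psi_w\in L^2(\mathcal I)$ such that
\[
\int_{\mathcal I}\psi_wV_\beta(\cdot,w)=V^0_\beta\quad\text{for each }\beta.
\]
At $w_0$ it satisfies $\int_{\mathcal I}\psi_{w_0}=\Lambda$. For $w\in\Omega$ the $V_\beta(\cdot,w)$ are linearly independent on $\mathcal I$.
\end{lemma}

\begin{proof}
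At a cusp, \cite[3.384.9]{GR} evaluates \eqref{Vpar} as a Whittaker function:
\[
V_\beta(y,w)=\frac{\pi^s\nu^{s-1}}{e^{\pi ik/2}\G(k+w)}\,y^{-k/2}e^{2\pi\nu y}\,W_{k/2,\,s-1/2}(4\pi\nu y).
\]
This is entire in $w$ and nonzero in $L^2(\mathcal I)$ for $\sigma\ge1/2$, so $\psi_w$ exists. We have $W_{k/2,\pm(k-1)/2}(x)=x^{k/2}e^{-x/2}$. Hence $V_\beta$ is the constant $V^0_\beta$ at $w=0$ and the constant $2^k\pi e^{-\pi ik/2}$ at $w=1-k$. This gives $\int\psi_{w_0}=\Lambda$.

Let $\chi=\eta'$. By \eqref{Vhyp}, $\phi_\nu V_\beta$ is a superposition of functions $y^w|M$, so $\mathcal H+\lambda$ annihilates it. By \eqref{radial}, $V_1$ and $V_{-1}$ solve the same second order equation in $\theta$, and
\begin{equation}\label{wr}
V_1V_{-1}'-V_1'V_{-1}=\mathcal W(w)(\sin\theta)^{-k}e^{2\nu\theta}
\end{equation}
with $\mathcal W$ holomorphic for $\sigma>0$. Let $\sigma>1/2$, $w\ne0$ and $\theta\to0$. Dominated convergence, after the substitution $e^\tau=1+\theta\xi$ in the case of $V_{-1}$, gives
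\begin{equation}\label{ends}
V_1\sim(2\theta)^wB(s-i\nu,s+i\nu),\qquad V_{-1}\sim2^w\theta^{1-k-w}\mathcal B(w).
\end{equation}
Here $\mathcal B$ is Cauchy's beta integral
\[
\mathcal B(w):=\int_\R\frac{(\xi+i)^{-k}}{(1+\xi^2)^w}\,d\xi=\frac{2^{2-2s}\pi\,\G(2s-1)}{e^{\pi ik/2}\G(w)\G(k+w)}.
\]
Divide \eqref{wr} by $V_1^2$, integrate in $\theta$ and compare with \eqref{ends}. The result is
\[
\mathcal W(w)=(1-2s)4^wB(s-i\nu,s+i\nu)\mathcal B(w)=-\frac{2^{2-k}\pi\,\G(s-i\nu)\G(s+i\nu)}{e^{\pi ik/2}\G(w)\G(k+w)}.
\]
In $\sigma\ge1/2$ the only possible zero of $\mathcal W$ is a simple one at $w=0$, which is not in $\Omega$. It follows that the holomorphic families
\[
\frac{V_1}{V_1^0}\qquad\text{and}\qquad\frac1w\Bigl(\frac{V_1}{V^0_1}-\frac{V_{-1}}{V^0_{-1}}\Bigr)
\]
have nonzero Wronskian throughout $\sigma\ge1/2$. Locally we may therefore choose $\psi_w$ to pair to $1$ with the first and to $0$ with the second, as required.

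If $k\ge1$ then $w_0=0$, and $\int\psi_0=1$ because $V_\beta(\cdot,0)=V^0_\beta$. If $k<1$ then $\lambda=0$ at $w_0=1-k$, so constants solve the differential equation. By \eqref{ends}, the pair $(V_1,V_{-1})$ tends to $(0,2\pi e^{-\pi ik/2})$ as $\theta\to0$. The same calculation at $z=-1$ shows that it tends to $(2\pi e^{\pi\nu},0)$ as $\theta\to\pi$. Hence
\[
2\pi=e^{-\pi\nu}V_1(\cdot,w_0)+e^{\pi ik/2}V_{-1}(\cdot,w_0).
\]
Integrating against $\psi_{w_0}$ gives $\int\psi_{w_0}=B_\nu\cosh(\pi\nu)/\pi$.
\end{proof}

\subsection{The continuation of $D(w)$}

\begin{prop}\label{Dprop}
Let $0<k\le2$.
\begin{enumerate}
\item $D$ continues holomorphically to $\Omega$, and $D(w)\ll|t|^{1/2}/(2\sigma-1)$ for $1/2<\sigma\le2$, $|t|\ge t_0$.
\item Near any point with $\sigma\ge1/2$ there are a holomorphic function $E_2$ and a holomorphic family $\Psi_w$ of bounded functionals on $L^2$ such that
\[
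D(w)=\Psi_w(U(w))+E_2(w)\qquad(w\in\Omega).
\]
\item At $w_0$ we have $\Psi_{w_0}(f)=\Lambda c_\chi(\nu;f)$ for $f\in A_k$. If $k>1$ then also $E_2(0)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{Uhat}, the exterior product of $\widehat{U(w)}-E(w)$ with the $V_\beta(\cdot,w)$ vanishes for $\sigma>1$. Hence it vanishes on $\Omega$. Since the $V_\beta$ are independent there, the $Z_\beta$ and the identity \eqref{Uhat} extend to $\Omega$.

Formulas \eqref{Tpar} and \eqref{Thyp} show that $\T_M=\alpha_M(V^0_\beta+O(1/N))$ for large $M$. So
\[
D(w)=\sum_\beta V_\beta^0Z_\beta(w)+E_1(w),
\]
with $E_1$ holomorphic for $\sigma>0$ and bounded for $1/4\le\sigma\le2$. Lemma \ref{growth} now gives (i). For (ii), integrate \eqref{Uhat} against $\psi_w$, and take $\Psi_w(F):=\int\psi_w\widehat F$ and $E_2:=E_1-\int\psi_wE$.

The first part of (iii) follows from $\int\psi_{w_0}=\Lambda$. If $k>1$, Proposition \ref{integrals} shows that $E(0)$ and $E_1(0)$ both equal the constant
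\[
\delta+\sum_{M\text{ not large}}\T_M+\sum_{M\text{ large}}(\T_M-\alpha_MV^0_\beta).
\]
As $\int\psi_0=1$, we get $E_2(0)=0$.
\end{proof}

\section{Summing the series}\label{summing}

\begin{lemma}\label{short}
For large $X$, there are $O(X^{2/3+\ee})$ double cosets with $|N-X|\le2X^{2/3}$.
\end{lemma}

\begin{proof}
In the counting case, $\alpha_M$ is a positive constant. Put $T=X^{1/3}$. Choose a smooth $g\ge0$ of compact support with $g\ge1$ on $[-4,4]$, and let $g^*(w):=\int g(u)e^{uw}\,du$. Then
\[
\sum_{M\text{ large}}\alpha_M\,g\Bigl(T\log\frac NX\Bigr)=\frac1{2\pi iT}\int_{(1+\ee)}\sum_\beta Z_\beta(w)\,g^*(w/T)\,X^w\,dw.
\]
Move the parts with $|t|\ge t_0$ to $\sigma=1/2+\ee$. By Lemma \ref{growth} and the rapid decay of $g^*$, the right side is $O(X^{1+\ee}/T+X^{1/2+\ee}T^{1/2})$.
\end{proof}

Since $N(C)=4|C|+O(1)$ for $\chi=\eta'$, this lemma shows that for $k>4/3$ the series in Theorem \ref{main} may equally well be ordered by $|C|$.

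\subsection{Weights other than $1$}

\begin{proof}[Proof of Theorems \ref{main} and \ref{small} for $k\ne1$]
Let $c^*:=c_\chi(\nu;P_{\eta,\mu})$ if $k>1$, and $c^*:=B(1-k,\kappa+1)R$ if $k<1$. We must show that $X^{-w_0}\Sigma_\kappa(X)\to c^*$. By \eqref{Ulimit} and Proposition \ref{Dprop},
\begin{equation}\label{sector}
(w-w_0)D(w)B(w,\kappa+1)\to c^*\qquad(w\to w_0,\ |\arg(w-w_0)|\le3\pi/4).
\end{equation}
In both theorems, the hypothesis on $\kappa$ says that
\[
w_1:=\max\bigl((2-\kappa)/3,\,1/2\bigr)-k/2<w_0.
\]

If $\kappa>1/2$, put $f(x):=(1-x)_+^\kappa$. Its Mellin transform is $\tilde f(w)=B(w,\kappa+1)$, which is $O(|t|^{-1-\kappa})$. If $\kappa\le1/2$, put $T=X^{1/3}$ and $f(x):=(1-x)^\kappa_+\,g(T(1-x))$, where $g$ is smooth, $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. In that case, for $1/2\le\sigma\le2$,
\begin{equation}\label{mellin}
\tilde f(w)=B(w,\kappa+1)+O(T^{-1-\kappa}),\qquad\tilde f(w)\ll T^{1-\kappa}t^{-2},
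\end{equation}
the second bound coming from two integrations by parts. Lemma \ref{short} bounds the effect of the smoothing, and in both cases
\[
\Sigma_\kappa(X)=\frac1{2\pi i}\int_{\sigma=2}D(w)\tilde f(w)X^w\,dw+O(X^{w_1+\ee}).
\]

Move the contour to $\sigma=1/2+\ee$, with a detour around the slit of $\Omega$. The detour consists of two segments on the rays $\arg(w-w_0)=\pm3\pi/4$, joined by an arc of radius $1/\log X$ passing to the right of $w_0$. By Proposition \ref{Dprop}(i) and \eqref{mellin}, the integral of $|D\tilde f|$ over the vertical part is $O(1)$ if $\kappa>1/2$, and $O(T^{1/2-\kappa}\log T)$ otherwise. So that part contributes $O(X^{w_1+2\ee})=o(X^{w_0})$.

On the detour, the measure $|X^{w-w_0}\,dw/(w-w_0)|$ has bounded mass, and its mass outside any fixed neighbourhood of $w_0$ tends to $0$. Also $\frac1{2\pi i}\int X^{w-w_0}\,dw/(w-w_0)\to1$. By \eqref{sector} and \eqref{mellin}, the detour contributes $(c^*+o(1))X^{w_0}$, as required.

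It remains to treat $\kappa=0$ with an exceptional set. Apply the Phragm\'en--Lindel\"of principle between $\sigma=1/2+\ee/2$ and $\sigma=2$. It gives $D(w)\ll|t|^{1/2-\ee'}$ on $\sigma=1/2+\ee$ for some $\ee'>0$. Thus $D(w)/w$ is square integrable on the vertical part of the contour.

Start from Perron's formula truncated at height $T$, shift the contour as above, and let $T\to\infty$ with $X$ fixed. The horizontal integrals tend to $0$. By Plancherel's theorem, for almost all $X$,
\[
\Sigma_0(X)=(c^*+o(1))X^{w_0}+X^{(1-k)/2+\ee}\,\Theta(\log X)
\]
with $\Theta\in L^2(\R)$. The set where $|\Theta|>1$ has finite measure, and $(1-k)/2+\ee<w_0$. This completes the proof.
\end{proof}

\subsection{Weight $1$}

\begin{proof}[Proof of Theorem \ref{small} for $k=1$]
Now $\lambda=w^2$ and $\Omega=\{\Re w>0\}$. Put $\epsilon=1/\log X$. As $\kappa>1/2$, Proposition \ref{Dprop}(i) gives
\[
\Sigma_\kappa(X)=\frac1{2\pi i}\int_{\Re w=\epsilon}D(w)B(w,\kappa+1)X^w\,dw+o(1).
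\]
For real $x$ we have $|x^2+w^2|=|w-ix|\,|w+ix|\ge\epsilon|w|$, so that
\begin{equation}\label{resone}
\|(\mathcal H+w^2)^{-1}\|\le1/(\epsilon|w|).
\end{equation}

Fix a small $t_1>0$. By \eqref{resolvent}, \eqref{resone} and Proposition \ref{Dprop}, we have $\epsilon D(\epsilon+it)\ll1+|t|^{1/2}$. The operator $\epsilon(\mathcal H+w^2)^{-1}$ tends strongly to $0$ for fixed $t\ne0$, unless $t^2$ is an eigenvalue of $\mathcal H$. So $\epsilon D(\epsilon+it)\to0$ for all but countably many $t$. By dominated convergence, the range $|t|\ge t_1$ contributes $o(\log X)$.

For $|t|\le t_1$, Proposition \ref{Dprop}(ii) and \eqref{resone} give
\[
D(w)B(w,\kappa+1)=\Psi_0\bigl((\mathcal H+w^2)^{-1}Q(0)\bigr)+O(1/\epsilon)=\int_{[0,\infty)}\frac{dm(x)}{x^2+w^2}+O(1/\epsilon).
\]
Here $m$ is a finite complex measure supplied by the spectral theorem, and $m(\{0\})=\Psi_0(\Pi Q(0))=R$. The error term contributes $O(t_1\log X)$.

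By Cauchy's inequality, $\int_{|t|\ge t_1}|x^2+w^2|^{-1}dt\ll(t_1\epsilon)^{-1/2}$ uniformly in $x$. We may therefore integrate the main term over the whole line, at a cost of $o(\log X)$. The result is
\[
\int_{[0,\infty)}\frac{\sin(x\log X)}x\,dm(x)=(R+o(1))\log X.
\]
Now let $t_1\to0$.
\end{proof}

\section{A group for which the series diverges}\label{div}

We build a surface in which about $X^{8/15}$ common perpendiculars of two closed geodesics have almost the same height $X$, and contribute with little cancellation. They come from geodesics between the cusps of a congruence surface. The lengths of these depend on the two cusps through a product $uu'$, and we compensate for each factor at its own end.

In this section $\ee:=10^{-3}$, and $q$ is a large prime.

\subsection{Words in the modular group}

Put $T_+=\sm1101$, $T_-=\sm1011$ and $S=\sm0{-1}10$. A \emph{word} is a nonempty product $W$ of the matrices $T_\pm$. Let $m(W)$ be its length and $|W|$ the sum of its entries. With the column vectors $\mathbf a=(1,-1)$ and $\mathbf b=(1,1)$ we have
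\begin{equation}\label{det}
|W|=\det(\mathbf a,W\mathbf b).
\end{equation}
In the Farey tessellation, $W$ describes a path through $m(W)$ triangles that starts to the right of the imaginary axis and ends at the image of that axis under $W$.

\begin{lemma}\label{words}
There is an absolute constant $A$ such that at least $q^{4-15\ee}$ triples $(u,u',W)$, with $u,u'$ integers, satisfy
\[
1\le u,u'<q/2,\qquad|W|=uu',\qquad m(W)\le A\log q.
\]
\end{lemma}

\begin{proof}
By Hensley \cite{He1,He2}, the number of reduced fractions in $(0,1)$ with denominator at most $x$ and partial quotients at most $n$ is $\asymp_nx^{2d_n}$, where $d_n\to1$ as $n\to\infty$. So there is a set $\mathcal V$ of at least $q^{2-\ee}$ primitive vectors $\mathbf x=(x,x')$, with $0<x<x'\le q/4$, whose partial quotients are absolutely bounded.

Let $u\in(q/4,q/2)$ be prime. Sort $\mathcal V$ by the image in the projective line modulo $u$. By Cauchy's inequality, at least $|\mathcal V|^2/(u+1)\ge q^{3-2\ee}$ pairs in $\mathcal V^2$ have $u\mid\det(\mathbf x,\mathbf y)$. Given $\mathbf x$ and the determinant, there are $O(q/x')$ choices of $\mathbf y$. So only $O(q^{3-3\ee})$ of these pairs have $|\det|\le q^{2-3\ee}$. This leaves $\gg q^{3-2\ee}$ pairs with $\det(\mathbf x,\mathbf y)=uu'>q^{2-3\ee}$, and necessarily $u'\le q/4$.

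The geodesic between the cusps $\mathbf x$ and $\mathbf y$ crosses $O(\log q)$ Farey edges. Moving the first of them to the imaginary axis takes $(\mathbf x,\mathbf y)$ to $(\mathbf a,W\mathbf b)$, for a word with $|W|=uu'$ and $m(W)\ll\log q$. Two pairs giving the same word differ by an element of $\SL_2(\Z)$ with entries $O(q^2/(uu'))=O(q^{3\ee})$. So each word arises $O(q^{12\ee})$ times. Summing over $u$ completes the proof.
\end{proof}

\subsection{Passages through a congruence surface}

Let $Y$ be the quotient of $\HH$ by the principal congruence subgroup of level $12q^2$, with its Farey triangulation. Its oriented edges correspond to the pairs $\pm h$ in $\SL_2(\Z/12q^2\Z)$. We regard $h$ as a chart in which the edge is the imaginary axis. A word $W$ leads from the edge $h$ to the edge $hW$.

Cut $Y$ along some of its edges. Each cut edge gives two \emph{free sides}. For a free side, consider the triangle that was across the edge from it, and the vertex of that triangle opposite the edge. This cusp determines a nonzero vector modulo $q$, up to sign. We call the side an \emph{entrance with label $u$} if the vector is $\pm(u,0)$, and an \emph{exit with label $u'$} if it is $\pm(*,u')$, where $1\le u,u'<q/2$. There are $O(q^5)$ entrances and $O(q^6)$ exits.

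For an entrance use the chart $h$ that has its triangle on the right. For an exit use the chart $h'$ that has its triangle on the left. Fix the signs by
\[
h\mathbf a\equiv(u,0),\qquad h'\mathbf b\equiv(*,u')\pmod q.
\]
A \emph{passage} is an entrance $h$ together with a word $W$ that leads across uncut edges to an exit $h'=\pm hW$. By \eqref{det}, $|W|\equiv\pm uu'\pmod q$ with the same sign. We call the passage \emph{resonant} if $|W|=uu'$. In that case $h'=hW$.

Give each triangle $\mathfrak t$ a cube root of unity $\zeta_{\mathfrak t}$. The \emph{phase} of a passage is the product of
\[
\bigl(\zeta_{\mathfrak t}\,e^{-\pi i(k-1)/6}\bigr)^{\pm1}
\]
over the letters $T_\pm$ of $W$, where $\mathfrak t$ is the triangle crossed at that letter.

\begin{lemma}\label{phases}
There is an absolute $\delta_0\in(0,\ee]$ such that, if $|k-1|<\delta_0$ and $q$ is large, the cuts and the $\zeta_{\mathfrak t}$ can be chosen so that the phases of the resonant passages have a sum of modulus at least $q^{8-17\ee}$.
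\end{lemma}

\begin{proof}
We make all choices independently at random. Cut each edge with probability $1/\log q$. Choose each $\zeta_{\mathfrak t}$ with mean $\varrho\,e^{\pi i(k-1)/6}$, where $\varrho:=e^{-\ee/A}$. This is possible for $k$ near $1$, because $\varrho$ is interior to the convex hull of the cube roots of unity.

A word with $|W|<q^2/4$ meets no triangle or edge of $Y$ twice. Otherwise a subword $W'$ would satisfy $W'g\equiv\pm I\pmod{12q^2}$, with $g$ a power of $S$ or of $T_+S$. The entries of $W'g$ are smaller than $q^2$, so $W'g=\pm I$. This is impossible since $W'$ has infinite order.

Consider all $(u,u',W,h)$ with $1\le u,u'<q/2$, $|W|=uu'$ and $h\mathbf a\equiv(u,0)\pmod q$. By \eqref{det}, $hW\mathbf b\equiv(*,u')$. So we have a resonant passage exactly when the two end edges are cut and the others are not. Its expected contribution to the sum is
\[
(\log q)^{-2}(1-1/\log q)^{m(W)-1}\varrho^{m(W)}>0.
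\]
For the triples of Lemma \ref{words} this is $\gg q^{-\ee}(\log q)^{-2}$, and each triple has $\gg q^4$ choices of $h$. Hence the expected sum exceeds $q^{8-17\ee}$.
\end{proof}

\subsection{The surface and its multiplier system}

Choose large primes $q_1<q_2<\cdots$ with $\sum q_j^{-\ee}$ sufficiently small. Let $Y_j$ be the cut surfaces given by Lemma \ref{phases}, and take parameters $\rho_j\in[0,1]$. Put
\[
D_x:=\begin{pmatrix}e^{x/2}&0\\0&e^{-x/2}\end{pmatrix},\qquad
G_p:=\begin{pmatrix}\cosh(p/2)&\sinh(p/2)\\\sinh(p/2)&\cosh(p/2)\end{pmatrix}.
\]
Let $\mathcal Z$ and $\mathcal Z'$ be two copies of the cylinder $\langle D_1\rangle\backslash\HH$.

For each entrance of $Y_j$, remove from $\mathcal Z$ a half plane $D_xG_p\{\Re z>0\}$ and glue the entrance to its boundary by $D_xG_p$. For each exit, remove from $\mathcal Z'$ a half plane $(G_{p'}D_{x'})^{-1}\{\Re z<0\}$ and glue in the same way. The distances of these half planes from the core geodesics are taken to be
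\[
p:=(7+\ee)\log q_j-2\log u+\rho_j,\qquad p':=(8+\ee)\log q_j-2\log u'+\rho_j.
\]
Thus $e^{p}\ge q_j^{5+\ee}$ and $e^{p'}\ge q_j^{6+\ee}$.

A half plane at distance $p$ projects to an interval of length $O(e^{-p})$ on the core. These lengths total $O(\sum q_j^{-\ee})$. So we can fix the positions $x,x'$, independently of $\rho=(\rho_j)$, so that the half planes stay embedded and disjoint when all $p,p'$ are decreased by $3$. The lines of gluing, or \emph{seams}, then have disjoint strips of width $2$ beside them. Each piece is complete, and a path of finite length meets only finitely many seams. Hence the glued surface is complete, and it equals $\G(\rho)\backslash\HH$ for a Fuchsian group $\G(\rho)$. Let $\eta$ and $\eta'$ correspond to the two cores.

The elements of $\G(\rho)$, and the matrices $M$ of the double cosets, are the products of the changes of chart along paths. We attach to each change of chart $g$ a multiple of the operator $f\mapsto f|g$, and to the reverse change the inverse operator. Let $v_k$ be the multiplier system of $\Delta^{k/12}$ on $\SL_2(\Z)$, where $\Delta$ is the discriminant function. Then $v_k(T_\pm)=e^{\pm\pi ik/6}$, and $v_1$ is a character of $\SL_2(\Z/12\Z)$. We use the following factors.
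\begin{enumerate}
\item The generator $D_1$ of each cylinder has the factor $1$.
\item The gluing maps $D_xG_p$ and $G_{p'}D_{x'}$ have the factors $v_1(h)^{-1}$ and $v_1(h')$.
\item Inside $Y_j$, the reversal $S$ of an edge has the factor $v_k(S)^{-1}$. The rotation $T_+S$ of a triangle $\mathfrak t$ has the factor $\zeta_{\mathfrak t}v_k(T_+S)^{-1}$.
\end{enumerate}
The operators in (iii) have orders $2$ and $3$. There are no further relations, since the triangles and cylinders are glued according to a graph. So this defines a multiplier system of weight $k$, for which $0$ is a frequency at $\eta$ and at $\eta'$.

Distinct passages give distinct double cosets, with matrices
\[
M=D_xG_pWG_{p'}D_{x'}.
\]
All the factors have nonnegative entries, so their slash operators compose with no extra constants. Up to sign, $T_\pm=(T_+S)^{\pm1}S$. So the letter $T_\pm$ carries the factor $(\zeta_{\mathfrak t}e^{-\pi ik/6})^{\pm1}$, and $\omega(M)$ is the phase of the passage times $v_1(h)^{-1}v_1(W)^{-1}v_1(h')$. For a resonant passage $h'=hW$, and $\omega(M)$ is exactly its phase.

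\begin{proof}[Proof of Theorem \ref{counter}]
Write $q=q_j$ and $X_j:=\frac14q^{15+2\ee}e^{2\rho_j}$. We estimate the part of the series in the window
\begin{equation}\label{window}
|\log(N/X_j)|\le q^{-9}.
\end{equation}

First consider the passages through $Y_j$. Let $J=2^{-1/2}\sm1{-1}11$, so that $J^{-1}G_pJ=D_p$. If $J^{-1}\sm abcdJ=\sm{a_1}{b_1}{c_1}{d_1}$, then
\[
2(ad+bc)=a_1^2+d_1^2-b_1^2-c_1^2.
\]
The upper left entry of $J^{-1}WJ$ is $|W|/2$, and no entry is larger in modulus. The factors $D_x,D_{x'}$ do not affect $N+N^{-1}=2(ad+bc)$. Therefore
\[
N=\tfrac14e^{p+p'}|W|^2\bigl(1+O(q^{-10})\bigr)=X_j\Bigl(\frac{|W|}{uu'}\Bigr)^2\bigl(1+O(q^{-10})\bigr).
\]
As $|W|$ and $uu'<q^2$ are integers, a passage through $Y_j$ lies in \eqref{window} exactly when it is resonant. For such a passage
\[
\T_M=B_0\,(X_j/4)^{-k/2}\bigl(\omega(M)+O(q^{-10})\bigr).
\]
There are $O(X_j)$ of them by Lemma \ref{count}. By Lemma \ref{phases}, their total contribution has modulus $\gg q^{8-17\ee}X_j^{-k/2}$.

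We now choose $\rho$ so that few other double cosets lie in the window. A double coset is a homotopy class of paths between the two cores, and these classes do not depend on $\rho$. Fix one. Let $L(\rho)=\log N$ be the length of its perpendicular, and let $n_i$ be the number of times this crosses the seams of $Y_i$. We claim that
\begin{equation}\label{strip}
\partial L/\partial\rho_i\ge n_i\tanh1.
\end{equation}
This is the usual computation for Thurston's strip deformations; compare \cite{DGK}. Normalize the strip beside a seam to be $1\le|z|\le e^2$. Increasing $\rho_i$ moves everything beyond it by the Killing field of the dilations $z\mapsto e^xz$. A geodesic crossing the strip has ends $\xi_1,\xi_2$ with $|\xi_1|\le1$ and $|\xi_2|\ge e^2$. The component of the field along it is the constant $|\xi_2+\xi_1|/|\xi_2-\xi_1|\ge\tanh1$. The first variation formula adds these components over the crossings, which proves \eqref{strip}.

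If the class is not a passage through $Y_j$, then either $n_i\ge1$ for some $i\ne j$, or $n_j\ge4$. In both cases $L-2\rho_j$ increases in one of the variables $\rho_i$ with derivative at least $3/4$. Take the $\rho_i$ independent and uniform in $[0,1]$. The class then lies in \eqref{window} with probability $O(q^{-9})$.

By \eqref{strip}, $L(\rho)\ge L(0)$. So Lemma \ref{count}, applied to the fixed group $\G(0)$, shows that only $O(q^{15+2\ee})$ classes can ever lie in the window. The expected number of unwanted classes in it is therefore $O(q^{6+2\ee})$. By Markov's inequality and the Borel--Cantelli lemma, there is a $\rho$ for which their number is at most $q_j^7$ for all large $j$. Each contributes $O(X_j^{-k/2})$.

For this $\rho$, the terms in \eqref{window} have a sum of modulus $\gg q^{8-17\ee}X_j^{-k/2}\gg q^{0.47}$, while $X_j^{1/40}\ll q^{0.38}$. This sum is a difference of two values of $\Sigma_0$ at points near $X_j$, and the theorem follows.
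\end{proof}

\section{Examples}\label{ex}

Take $k=2$, $v=1$, $\chi=\eta$ and $\mu=\nu=0$, with $\G/\{\pm I\}$ torsion free. Then $\delta=1$, $P_{\eta,0}=\pi\ell K_{\eta,0}$ and $c_\eta(0;f)=\ell^{-1}\oint f\,dz$. Since $x\,{}_2F_1(1,1;2;x)=-\log(1-x)$, the real part of $\T_M$ is $\ell^{-1}\log|ad/(bc)|$. So Theorem \ref{main} with $\kappa=0$ gives \eqref{two}.

As a check, suppose the convex core of $\G\backslash\HH$ is a compact surface whose only boundary curve is our geodesic. All the periods in \eqref{two} then vanish by Cauchy's theorem. The double cosets correspond to the oriented orthogeodesics of the core, and one of length $L$ has $ad=-\sinh^2(L/2)$. Thus \eqref{two} becomes
\[
\ell=\sum2\log\coth(L/2),
\]
which is Basmajian's identity \cite{Ba}.

Finally let $\G=\SL_2(\Z)$, $v=v_k$ and $0<k<12$. The space $A_k$ is spanned by $f=\Delta^{k/12}$, so that
\[
c_\chi(\nu;K_{\eta,\mu})=\overline{c_\eta(\mu;f)}\,c_\chi(\nu;f)/\langle f,f\rangle.
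\]
With $\chi=\infty$ and $\nu=k/12$, Theorems \ref{main} and \ref{small} express every $c_\eta(\mu;f)/\langle f,f\rangle$ in terms of Kloosterman sums. At least one of these coefficients is nonzero. For that $\mu$ and $k\le1$ we have $R\ne0$, and the series has no Riesz sum of any order.

\end{document}
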